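\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ta}{A^\infty}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\begin{document}
\title{Roots of flux polynomials of quadriculated annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Phi_A(p,q)$ enumerate the domino tilings of a quadriculated annulus
by flux and volume. Saldanha and Tomei proved that its non-zero roots in $p$
are negative for $q>0$ (and simple, in the absence of walls) and are roots of
unity for $q=-1$. We give a short, self-contained proof.
\end{abstract}

\section{Introduction}

A {\it quadriculated annulus} is a topological annulus $A \subset \RR^2$
assembled from finitely many squares, glued side to side, with four squares
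around each interior corner. The squares are painted black and white, and
neighbors receive different colors. The {\it adjacency graph} $G$ has a vertex
at the center of each square and an edge, oriented from black to white, across
each interior side. A {\it tiling} of $A$ is a matching of $G$ (all our
matchings are perfect), and its edges are {\it dominoes}. We assume that $A$
has a tiling $t_0$, fixed from now on, and we choose a point $o$ in the hole
of $A$.

For a tiling $t$, the difference $t-t_0$ is a sum of disjoint oriented cycles.
Its winding number around $o$ is the {\it flux} $\phi(t;t_0)$, and the sum of
its winding numbers around the interior corners is the {\it volume}
$\nu(t;t_0)$. Regarding tilings as bijections from black to white squares, let
$\sigma(t;t_0)$ be the sign of the permutation $t \circ t_0^{-1}$. Set
\[
\Phi_A(p,q) = \sum_t p^{\phi(t;t_0)} q^{\nu(t;t_0)}, \qquad
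\Phi_A^-(p) = \sum_t \sigma(t;t_0)\, p^{\phi(t;t_0)}.
\]
A {\it wall} is a simple closed path along sides which alternates left and
right turns and encloses as many black as white squares. The two theorems
below are the main results of Saldanha and Tomei (\cite{ST}, Theorems 1.1, 1.3
and 1.4).

\begin{theo}
\label{theo:plus}
For fixed $q>0$, the non-zero roots of $\Phi_A(p,q)$ are real and negative.
If $A$ has no wall, they are simple. For $q=1$ and arbitrary $A$, either all
of them are simple or all of them equal $-1$.
\end{theo}

\begin{theo}
\label{theo:minus}
Either $\Phi_A(p,-1)$ and $\Phi_A^-(p)$ vanish identically, or all their
non-zero roots are roots of unity.
\end{theo}

The first alternative, left implicit in \cite{ST}, does occur: a ring of eight
squares with a $2\times 2$ block attached along a single side has
$\Phi_A = (1+p)(1+q)$, up to a monomial factor.

The argument in \cite{ST} compares Kasteleyn determinants with traces of
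transfer matrices over all finite covers of $A$. It relies on height
functions, a discrete Gauss--Bonnet formula, Perron's theorem and two earlier
theorems about tilings: that of Deift and Tomei on signed counting in disks
(\cite{DT}), and the connectivity by flips of tilings of equal flux in an
annulus with no wall (\cite{STCR}). Recently Pylyavskyy (\cite{P}) proved a
coefficientwise total positivity theorem for bipartite graphs on a cylinder,
using networks and immanants. It implies negativity of the roots for all such
graphs, but not the statements about multiplicities or about $q=-1$. The
counterpart of negativity on the torus is due to Kenyon, Okounkov and
Sheffield (\cite{KOS}). None of these results is used here. Beyond elementary
plane topology, we need only cofactors and the local form of a holomorphic
function.

In Section 2 we obtain negativity by an induction which merges two vertices
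and makes no use of planarity. Bounding inductively the angles between the
terms of a row expansion is a method of Barvinok (\cite{B}), and the merging
is the familiar contraction of a vertex of degree two.

Section 3 recalls Kasteleyn's signs (\cite{K}). In Section 4 we split $G$ into
its Dulmage--Mendelsohn components (see \cite{LP}). On each one, a certain
cofactor cannot vanish at a root, so a multiple root could be pushed off the
real axis by changing one weight. This imitates the classical treatment of
Jacobi matrices. The cofactor identity involved is a degenerate case of
condensation (see \cite{Ku}), and a similar parity count for vertices deleted
from the two boundaries of an annulus appears in \cite{X}. A counting argument
then shows that two components can both contribute roots only if there is a
wall.

In Section 5 we solve explicitly the linear system whose determinant is
$\Phi_A^-$: solutions come from functions which are constant along diagonals.
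Diagonals were used to study adjacency matrices by Tomei and Vieira for
rectangles (\cite{TV}) and by Saldanha and Tomei for disks (\cite{ST2}).
Closest to our argument are the descriptions of kernels modulo $2$ by billiard
paths, due to Barkley and Liu (\cite{BL}) and, for Young diagrams, to Hemmer
(\cite{H}). Ours is a version with signs, on the universal cover.

\section{Matchings and negative roots}

Let $\Gamma$ be a finite bipartite graph, possibly with multiple edges, in
which each edge has a {\it weight} $\omega_e = x_e p^{\phi(e)}$ with $x_e>0$
and $\phi(e) \in \ZZ$. Write
\[ Z_\Gamma(p) = \sum_t \prod_{e \in t} \omega_e, \]
where $t$ runs over the matchings of $\Gamma$. Cycles are always simple, but
may have length two. For an oriented cycle $c$, let $\phi(c)$ be the sum of
$\pm\phi(e)$ over its edges, with a plus sign for those traversed from black
to white.

\begin{prop}
\label{prop:negative}
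If $\Gamma$ has a matching and $|\phi(c)| \le 1$ for every cycle $c$, then
$Z_\Gamma$ has no zero in $\Omega = \CC \setminus (-\infty,0]$.
\end{prop}

\begin{proof}
We use induction on the number of vertices; the empty graph has $Z_\Gamma=1$.
Fix a black vertex $b$. Then $Z_\Gamma = \sum_e Z_e$, where $e = bw$ runs over
the edges at $b$ which belong to some matching and
$Z_e = \omega_e Z_{\Gamma-b-w}$. By induction, no $Z_e$ vanishes in $\Omega$.
We claim that, for two such edges $e = bw$ and $e' = bw'$,
\begin{equation}
\label{eq:pair}
Z_e + rZ_{e'} \ne 0 \quad \text{throughout $\Omega$, for every $r>0$.}
\end{equation}

If $w=w'$, this sum equals $(\omega_e + r\omega_{e'}) Z_{\Gamma-b-w}$, and the
first factor has no zero in $\Omega$ because $|\phi(e)-\phi(e')| \le 1$.

If $w \ne w'$, delete $b$, multiply the weights at $w'$ by $\omega_e$ and
those at $w$ by $r\omega_{e'}$, and merge $w$ with $w'$. The resulting graph
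$\Gamma'$ has $Z_{\Gamma'} = Z_e + rZ_{e'}$. A cycle of $\Gamma'$ either is
already a cycle of $\Gamma$ or becomes one when the path $wbw'$ is inserted.
In both cases the two cycles have the same value of $\phi$. Thus the induction
hypothesis applies to $\Gamma'$ and gives (\ref{eq:pair}).

Since $\Omega$ is simply connected, each $Z_e$ has a continuous argument
$\theta_e : \Omega \to \RR$ with $\theta_e(1)=0$. By (\ref{eq:pair}), the
difference $\theta_e - \theta_{e'}$ never equals $\pm\pi$, so it stays in
$(-\pi,\pi)$. At each point of $\Omega$ the numbers $Z_e$ therefore lie in a
sector of angle less than $\pi$, and their sum is not zero.
\end{proof}

\section{Weights and determinants}

We return to $G$. Counting signed crossings with a curve from $o$ to infinity
assigns an integer $\phi(e)$ to each edge, in such a way that $\phi(c)$ is the
winding number of $c$ around $o$. In particular $|\phi(c)| \le 1$, so
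Proposition \ref{prop:negative} applies to every subgraph of $G$ which has a
matching, for any positive $x_e$. Doing the same for each interior corner in
place of $o$, and adding the results, we obtain integers $\nu(e)$. For
$x_e = q^{\nu(e)}$, the polynomials $Z_G(p)$ and $\Phi_A(p,q)$ differ only by
a monomial factor, the weight of $t_0$.

The bounded faces of $G$ are a quadrilateral around each interior corner and
the face containing $o$. Let $2k_0$ be the length of the boundary walk of the
latter, and set
\[ \epsilon = (-1)^{k_0+1}, \qquad
\kappa_e = (-1)^{\nu(e)} \epsilon^{\phi(e)}. \]

\begin{lemma}[Kasteleyn]
\label{lemma:sign}
If a cycle $c$ of length $2k$ has $m$ vertices of $G$ in its interior, then
$\prod_{e \in c} \kappa_e = (-1)^{k+1+m}$.
\end{lemma}

\begin{proof}
Suppose that the interior of $c$ contains $E$ edges and $F$ faces, of lengths
$2k_1, \ldots, 2k_F$. By the definition of $\kappa$, the product equals
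$\prod_i (-1)^{k_i+1}$. Now $\sum_i k_i = k+E$, and $F = 1+E-m$ by Euler's
formula.
\end{proof}

Let $K(p)$ be the matrix, with white rows and black columns, whose $(w,b)$
entry is the sum of $\kappa_e \omega_e$ over the edges joining $b$ and $w$.
For an induced subgraph $\Gamma$ with equally many vertices of each color, let
$K_\Gamma$ be the corresponding submatrix. Its determinant has one term
$\pm\prod_{e \in t}\omega_e$ for each matching $t$ of $\Gamma$. Switching a
matching along an alternating cycle of length $2k$ multiplies the sign of the
permutation by $(-1)^{k+1}$. The lemma thus yields the following rule.

\medskip
\noindent{\bf Sign rule.} {\it Switching along a cycle with $m$ vertices of
$G$ in its interior multiplies the sign in front of a term of $\det K_\Gamma$
by $(-1)^m$.}
\medskip

If the cycle is alternating for a tiling of $A$, the vertices in its interior
are paired by dominoes and $m$ is even. In particular, applying the lemma to
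the cycles of $t-t_0$ gives
$\sigma(t;t_0) = (-1)^{\nu(t;t_0)} \epsilon^{\phi(t;t_0)}$, that is,
\begin{equation}
\label{eq:signed}
\Phi_A^-(p) = \Phi_A(\epsilon p,-1).
\end{equation}

\section{Components, walls and simple roots}

Turn each edge of $G$ into an {\it arrow}, pointing from white to black if the
edge is in $t_0$ and from black to white otherwise. The tilings of $A$ are
obtained from $t_0$ by switching along families of disjoint directed cycles.
By a {\it component} we mean a strongly connected component of this directed
graph with more than one vertex. Each component $H$ is matched by dominoes of
$t_0$, and each directed cycle lies in a component. Hence, up to a monomial
factor,
\begin{equation}
\label{eq:product}
Z_G = \prod_H Z_H.
\end{equation}

\begin{prop}
\label{prop:simple}
For any component $H$ and any positive $x_e$, the non-zero roots of $Z_H$ are
simple.
\end{prop}

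\begin{proof}
By the sign rule, $\det K_H = \pm Z_H$. Call a vertex of the plane graph $H$
{\it outer} if it lies on the unbounded face of $H$, and {\it inner} if it
lies on the face of $H$ containing $o$; it may be both. For vertices $u,v$ of
opposite colors, write $D_{uv} = \det K_{H-u-v}$.

We first show that $D_{uv}(p) \ne 0$ if $u$ is outer, $v$ is inner and $p<0$.
The determinant has at least one term, since switching $t_0$ along a directed
path from the white one of $u,v$ to the black one produces a matching of
$H-u-v$. Let $c$ be an alternating cycle for any matching of $H-u-v$. This
matching and the dominoes of $t_0$ outside $H$ pair up the vertices inside $c$
other than $u$ and $v$. But $u$ is not inside $c$, and $v$ is inside $c$
exactly when $o$ is. Thus $m \equiv \phi(c) \pmod 2$, and switching along $c$
multiplies the term by a positive multiple of $(-p)^{\pm\phi(c)}$. For $p<0$,
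all terms therefore have the same sign.

Now let $p_0$ be a non-zero root of $Z_H$, of multiplicity $\mu$. By
Proposition \ref{prop:negative}, $p_0<0$. Choose an edge $e=bw$ on the
unbounded face of $H$, an inner black vertex $b'$ and an inner white vertex
$w'$. The adjugate of a singular matrix has rank at most one, so at $p_0$ we
have
\[ D_{bw} D_{b'w'} = \pm D_{bw'} D_{wb'} \ne 0. \]
Consequently the sum $Z_e = \pm\omega_e D_{bw}$ of the terms of $Z_H$ which
contain $e$ does not vanish at $p_0$.

The real rational function $Q = Z_H/Z_e$ then has a zero of order $\mu$ at
$p_0$. For small $r>0$, the two equations $Q = \pm r$ have altogether $2\mu$
distinct complex solutions near $p_0$. These are all real by Proposition
\ref{prop:negative}, because $Z_H \mp rZ_e$ is $Z_H$ with $x_e$ replaced by
$(1 \mp r)x_e$. On the real axis, however, $|Q|$ is strictly monotone in a
small interval on either side of $p_0$. Hence $2\mu \le 2$.
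\end{proof}

A component is {\it essential} if it contains a directed cycle surrounding
$o$. For any other component, $Z_H$ is a monomial in $p$.

\begin{prop}
\label{prop:wall}
If there are at least two essential components, then $A$ has a wall and each
essential component is a single cycle.
\end{prop}

\begin{proof}
Let $H$ and $H'$ be distinct essential components; we find a wall and show
that $H$ is a cycle. Exchanging the colors reverses all arrows, so we may
assume that no directed path leads from $H$ to $H'$. Let $X$ be the set of
squares reachable from $H$. It is a union of dominoes of $t_0$, and no arrow
leaves it. Call a side a {\it frontier} if it separates a square in $X$ from a
square not in $X$. Frontiers are not crossed by dominoes of $t_0$, so the
square in $X$ is the white one; orient each frontier with that square on its
left. A white square of $X$ sends an arrow to $X$ and receives an arrow from
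$X$, so at most two of its sides are frontiers.

Take cycles surrounding $o$ in $H$ and in $H'$. They cross no frontier, and
the region between them lies in the interior of $A$. This region contains a
frontier, since an arc across it starts in $X$ and ends outside $X$. At an
interior corner, as many frontiers arrive as leave. Hence there is a simple
closed path $\gamma$ of oriented frontiers with only interior corners. Having
white always on its left, $\gamma$ turns at every corner. It never turns left
twice in a row, as it would then follow three sides of a white square.

At each corner of $\gamma$, call the two sides not on $\gamma$ its {\it
spurs}. They belong to a common square, so at most one of them is crossed by a
domino of $t_0$. Let $n$ be the number of left turns; $n>0$, for otherwise
$\gamma$ would consist of the four sides of a black square. The left turns
divide $\gamma$ into $n$ stretches, each following two or three sides of a
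black square. The domino on that square crosses one of its remaining sides.
This side is a spur at one end of the stretch if the stretch has length two,
and at both ends if it has length three. Since each of the $n$ left turns has
at most one crossed spur, all stretches have length two, and each left turn
has exactly one crossed spur. Thus $\gamma$ alternates left and right turns.
No domino of $t_0$ crosses it, so it is a wall.

The same count, with left and right and the two colors exchanged, now shows
that each right turn has a crossed spur. Let $L$ consist of the white squares
along $\gamma$ and the black squares between the two spurs of a right turn.
Each black square of $L$ forms a domino of $t_0$ with a white square of $L$.
In particular, $L \subseteq X$. Each white square of $L$ has two frontiers,
and its other two sides are spurs leading to black squares of $L$, one of them
crossed by its domino. Therefore each square of $L$ receives exactly one arrow
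from $X$, and this arrow starts in $L$. From any square of $H$ there is a
directed path to $L$, necessarily within $X$, and following it backwards shows
that $H \subseteq L$. So $H$ is strongly connected with all in-degrees equal
to one: it is a cycle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:plus}]
Take $x_e = q^{\nu(e)}$. The non-zero roots are negative by Proposition
\ref{prop:negative}. If there is at most one essential component, they are
simple by (\ref{eq:product}) and Proposition \ref{prop:simple}. Otherwise, by
Proposition \ref{prop:wall}, there is a wall and each essential component $H$
is a cycle surrounding $o$. For $q=1$, each such $Z_H$ is $1+p$ times a power
of $p$.
\end{proof}

\section{Diagonals and roots of unity}

Let $\ta$ be the universal cover of $A$, with the induced squares and colors.
Given a complex function $f$ on the black squares of $\ta$ and a side $s$, let
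$f(s)$ be the value of $f$ on the black square containing $s$, or $0$ if there
is no such square. We say that $f$ is {\it null} if its values on the four
sides of each white square add up to zero.

Join the opposite corners of each black square of $\ta$, and also the two ends
of each side of a white square which lies on the boundary of $\ta$. A {\it
class} is an equivalence class of corners under the relation generated by
these pairs.

Orient each side so that it has black on its left or white on its right. For a
function $h$ on corners, let $dh(s)$ be the increment of $h$ along $s$.
Finally, give the sides signs $\eta(s) = \pm 1$ which are constant around each
white square and alternate around each black square. The sign of one side
determines all the others. No conflict arises, because the sign changes twice
around each interior corner and $\ta$ is simply connected.

\begin{lemma}
\label{lemma:null}
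The equation $dh = \eta f$ defines an isomorphism between the space of null
functions $f$ and the space of functions $h$ which are constant on classes,
taken modulo constants.
\end{lemma}

\begin{proof}
The sides of each square are oriented cyclically. If $f$ is null, the values
of $\eta f$ add up to zero around white squares, where $\eta$ is constant, and
around black squares, where $\eta$ alternates and $f$ is constant. Since $\ta$
is simply connected, $\eta f = dh$ for some $h$, unique up to a constant. The
increments of $h$ cancel on consecutive sides of a black square and vanish on
boundary sides of white squares. This says precisely that $h$ is constant on
classes.

Conversely, for such an $h$, the function $\eta\, dh$ is constant around each
black square and vanishes on boundary sides of white squares. It thus comes
from a function $f$ on black squares, which is null because $dh$ adds up to
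zero around each white square.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:minus}]
By (\ref{eq:signed}) it suffices to consider $\Phi_A^-$. Up to a sign and a
power of $p$, this is the determinant of the matrix $B(p)$ whose $(w,b)$ entry
is the sum of $p^{\phi(e)}$ over the edges joining $b$ and $w$.

Since $\phi$ measures winding around $o$, we can label the lifts of each
square $u$ as $(u,n)$, $n \in \ZZ$, so that an edge $e = bw$ lifts to edges
joining $(w,n)$ and $(b,n+\phi(e))$. Let $\tau$ be the deck transformation
which adds $1$ to $n$. For $p \ne 0$, setting $f(b,n) = p^n f(b,0)$ identifies
$\ker B(p)$ with the space of null functions satisfying $f \circ \tau = pf$.

As $\eta$ is unique up to sign, $\eta \circ \tau = \delta\eta$ with
$\delta = \pm 1$. Put $\lambda = \delta p$ and suppose that
$\lambda \ne 0,1$. Under Lemma \ref{lemma:null}, the condition
$f \circ \tau = pf$ says that $h \circ \tau - \lambda h$ is constant, and we
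can make it zero by adding a constant to $h$. Thus $B(p)$ is singular if and
only if some non-zero function $h$ on the set of classes satisfies
\[ h \circ \tau = \lambda h. \]
Now $\tau$ permutes the classes. Such an $h$ exists exactly when this
permutation has an infinite orbit, or an orbit of finite length $n$ with
$\lambda^n=1$. If there is an infinite orbit, $\det B(p)$ vanishes
identically. If there is none, each non-zero root $p$ satisfies
$(\delta p)^n=1$ for some $n \ge 1$; this also covers the excluded value
$\lambda=1$.
\end{proof}

Lemma \ref{lemma:null} holds, with the same proof, for a quadriculated disk
and over any field. The nullity of the black-to-white adjacency matrix of a
disk is therefore the same in every characteristic. If this matrix is square,
its determinant is zero or divisible by no prime, so it equals $0$, $1$ or
$-1$. This recovers the theorem of Deift and Tomei.

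\end{document}
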